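\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\bf Explicit perturbed-lattice designs with near-optimal discrepancy in all directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A design that is uniform along the coordinate axes can be far from uniform in an oblique direction.
The least discrepancy of $n$ points in the $p$-dimensional cube with respect to half-spaces, or to polytopes with a bounded number of facets, is $n^{-1/2-1/(2p)}$ up to a logarithmic factor.
Known designs of this quality come from random sampling or from algorithms that run through the test sets.
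We attain the optimal exponent by a closed formula, for every $p\geq2$ and every $n$.
The formula perturbs the integer lattice by a tensor product of small factors, each with its own direction and its own primes.
It also gives explicit zonotopes that approximate the Euclidean ball with the optimal exponent.
\end{abstract}

{\it Keywords:} Explicit construction, Geometric discrepancy, Half-space, Jittered sampling, Rotated box, Space-filling design, Weil's bound, Zonotope.

\section{Introduction}
\label{sec:intro}

The response of a computer model may depend mainly on a few unknown linear combinations of its inputs.
A design should then be evenly spread after projection in any direction.
For a design $D\subset[0,1]^p$ with $n$ points, this is measured by
\[ \disc_s(D)=\sup_P\left|\frac{\card(D\cap P)}{n}-\vol(P)\right|, \]
where $P$ ranges over the intersections of $[0,1]^p$ with $s$ half-spaces.
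The case $s=1$ is the largest Kolmogorov distance over all one-dimensional projections, and the case $s=2p$ includes boxes in arbitrary rotation.

The optimal exponent for this criterion is classical.
Polynomial lower bounds for rotated boxes go back to Schmidt~\cite{Schmidt} and Beck~\cite{Beck}, and Alexander~\cite{Alexander} proved that every design satisfies
\begin{equation}\label{eqn:lower}
\disc_1(D)\geq c\,n^{-1/2-1/(2p)},
\end{equation}
with $c>0$ depending only on $p$.
Jittered sampling, which puts a random point in each cell of a grid, matches this order for fixed $s$ up to a factor $(\log n)^{1/2}$~\cite{BeckChen}.
Matou\v{s}ek~\cite{Matousek95} removed that factor for half-spaces by partial colouring.
Such arguments can be derandomized~\cite{BansalSpencer,Chazelle}, but the resulting algorithms examine a family of test sets whose size is a power of $n$.

For axis-parallel boxes, the classical low-discrepancy designs are given by formulas.
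For the criterion above, the standard formulas fall well short.
By Minkowski's first theorem, a lattice design lies on $O(n^{1/p})$ parallel hyperplanes, so its discrepancy is at least of order $n^{-1/p}$; see also~\cite{PS}.
Korobov's sets on the moment curve~\cite{HuaWang} give $n^{-1/2}$ up to logarithms, which is the rate of independent random points.
Lattices do much better when the supremum is replaced by an average~\cite{BCT,Matousek99}, or when only a thin set of directions is allowed~\cite{BMPS}.
The situation on the sphere is similar.
Aistleitner, Brauchart and Dick~\cite{ABD} pointed out the lack of explicit optimal constructions for caps, and the recent solution of Beltr\'an, Marzo and Ortega-Cerd\`a~\cite{BMO} concerns the mean square discrepancy.

In this paper we give, for every $p\geq 2$, a formula for designs with
\[ \disc_s(D)\leq s^p\,n^{-1/2-1/(2p)+o(1)}. \]
It involves no random choice and no search over test sets, and each point is computed separately from the digits of its index.
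We know of no earlier formula that attains this exponent in any dimension $p\geq2$, even for half-planes.

Our construction has a parallel in the work of He~\cite{He} on designs that are well separated on all coordinate projections.
He rotates a lattice by a tensor product of small matrices, each built from its own integer $q_l$.
The product of the coordinates of a nonzero lattice vector is then a fixed multiple of a nonzero integer, so the vector cannot be small in many coordinates at once.
Since no lattice can solve our problem, we use a perturbation of the integer lattice.
The perturbation is a tensor product of factors, each with its own direction and its own primes.
A factor fails when its direction is nearly parallel to the test hyperplane, or when one of its primes divides the frequency under study.
Integrality shows, as in~\cite{He}, that many factors cannot fail at once.

Several other ingredients are standard.
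We use the cells of jittered sampling, Korobov's curve, and the Fourier analysis of polytopes as in~\cite{BCT}.
Flat products over digits appear in the Rudin--Shapiro polynomials~\cite{Rudin}, and $L^1$ estimates for such products appear in~\cite{FM}.
The main new step is to change direction from one digit to the next.
This makes the Fourier transform of the design small in $L^1$ along every line.

\section{Theoretical results}
\label{sec:theory}

This section defines the designs and states the main theorem, followed by the three estimates on which it rests.
We fix $p\geq2$, and $C$ denotes a positive constant that depends only on $p$ and may change from line to line.
We write $e(t)=\exp(2\pi\mathrm{i}t)$, $\|t\|=\dist(t,\mathbb{Z})$, $|x|$ for the Euclidean norm, and $\mathbf{1}=(1,\ldots,1)$.
Repeated design points are counted with multiplicity.

A \emph{perturbed-lattice design} with $n$ points is obtained in four steps.

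\begin{enumerate}
\item Let $R_l=2^{l(l+1)/2}$. Expand each $a\in\{0,1,2,\ldots\}^p$ in digit vectors,
\[ a=\sum_{l\geq1}R_{l-1}x_l,\qquad x_l\in\{0,\ldots,2^l-1\}^p, \]
and put $y_{l,i}=x_{l,i}-l\,x_{l,i-1}$ for $i=2,\ldots,p$.
\item Go through the pairs $(l,i)$ in lexicographic order. Let $q_{l,i}$ be the least unused prime greater than $\max(2^l,p+1)$.
\item Define $\xi(a)\in[0,1)^p$ by
\begin{equation}\label{eqn:xi}
\xi_j(a)=\sum_{l\geq1}\sum_{i=2}^p\frac{y_{l,i}^{\,j+1}}{q_{l,i}}\pmod 1,\qquad j=1,\ldots,p,
\end{equation}
and let $D_r=\left\{\{a+\xi(a)\}/r: a\in\{0,\ldots,r-1\}^p\right\}$ for $r=1,2,\ldots$.
\item Write $n=r_1^p+\cdots+r_m^p$, taking the largest possible $p$th power at each stage. The design is the union of $D_{r_1},\ldots,D_{r_m}$.
\end{enumerate}

Only $O\{(\log n)^{1/2}\}$ levels $l$ contribute to (\ref{eqn:xi}), and Chebyshev's estimate gives $q_{l,i}\leq Cl2^l$.
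The contribution of level $l$ depends on $x_l$ only modulo the direction
\[ v_l=(1,l,l^2,\ldots,l^{p-1}). \]

\begin{theorem}\label{thm:main}
For all $n\geq3$ and $s\geq1$, the perturbed-lattice design $D$ with $n$ points satisfies
\[ \disc_s(D)\leq s^p\,n^{-1/2-1/(2p)}\exp\left\{C(\log n)^{1/2}\log\log n\right\}. \]
\end{theorem}

By (\ref{eqn:lower}), the exponent is optimal for every fixed $s$.
In terms of projections the theorem reads as follows.

\begin{corollary}\label{crl:proj}
Let $U$ be uniform on $[0,1]^p$.
Uniformly over all linear maps $A:\mathbb{R}^p\to\mathbb{R}^m$ with $m\leq p$ and all boxes $J\subset\mathbb{R}^m$,
\[ \left|n^{-1}\card\{x\in D:Ax\in J\}-\Pr(AU\in J)\right|\leq n^{-1/2-1/(2p)+o(1)}. \]
\end{corollary}

The proofs are given in the appendix, and we state the main estimates here.
Fix an integer $K\geq2$, let $R=R_K$, and let $\mathcal{A}=\{0,\ldots,R-1\}^p$.
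We write $X\lessapprox Y$ if $X\leq K^{CK}Y$; note that $K^{CK}=R^{o(1)}$.
For $k\in\mathbb{Z}^p$ and $\theta\in\mathbb{R}^p$, put
\[ F_k(\theta)=\sum_{a\in\mathcal{A}}e\{\theta\cdot a+k\cdot\xi(a)\}. \]
Let $M$ be the product of the primes $q_{l,i}$ with $l\leq K$, and let $g(k)=\gcd(M,k_1,\ldots,k_p)$.
Finally, let
\[ \Delta_l(t)=\min\left(2^l,\|t\|^{-1}\right),\qquad W(\theta)=\prod_{l=1}^K\Delta_l(R_{l-1}\,\theta\cdot v_l). \]

\begin{proposition}\label{prp:factor}
For all $k$ and $\theta$, $\ |F_k(\theta)|\lessapprox g(k)^{1/2}R^{(p-1)/2}\,W(\theta)$.
\end{proposition}

Its proof uses the following theorem of Weil~\cite{Weil}.

\begin{lemma}[Weil's bound]\label{lem:weil}
If $q$ is prime and $f\in\mathbb{F}_q[y]$ has degree $m$ with $1\leq m<q$, then $|\sum_{y\bmod q}e\{f(y)/q\}|\leq(m-1)q^{1/2}$.
\end{lemma}

The function $W$ can be as large as $R$, but it is small on average along every unit segment.
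This is where the change of direction between levels is needed.

\begin{proposition}\label{prp:line}
For every $\theta\in\mathbb{R}^p$ and every unit vector $u$, $\ \int_0^1W(\theta+\tau u)\,d\tau\lessapprox1$.
\end{proposition}

We next compare the design with a very fine grid.
Let $T=MR$, so that $T\geq R^p$ and $\log T\leq CK^2$.
The grid $G=\{0,1/T,\ldots,(T-1)/T\}^p$ contains $\xi(a)$ for all $a\in\mathcal{A}$.
Define the measures
\[ \nu=\sum_{a\in\mathcal{A}}\delta_{a+\xi(a)},\qquad \lambda=T^{-p}\sum_{a\in\mathcal{A}}\sum_{w\in G}\delta_{a+w},\qquad \mu=\nu-\lambda. \]
Let $\nu^*$, $\lambda^*$ and $\mu^*$ be obtained by replacing each $\delta_{a+w}$ by $(\delta_{a+w}+\delta_{a+\mathbf{1}-w})/2$.
Fourier transforms are normalized by $\hat\mu(\theta)=\int e(\theta\cdot x)\,d\mu(x)$.

\begin{proposition}\label{prp:fourier}
For every line $\ell\subset\mathbb{R}^p$ and every $X\geq1$,
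\[ \int_{\theta\in\ell,\ |\theta|\leq X}\left\{\frac{|\hat\mu(\theta)|}{\min(1,|\theta|)}+\frac{|\hat\mu^*(\theta)|}{\min(1,|\theta|^2)}\right\}\lessapprox X R^{(p-1)/2}, \]
where the integral is taken with respect to length.
\end{proposition}

The Fourier transform of a polytope is concentrated near the lines normal to its facets, so Proposition~\ref{prp:fourier} leads to Theorem~\ref{thm:main}.

As an example, take $p=2$, for which the first three primes are $5$, $7$ and $11$.
The index $a=(13,6)$ has digit vectors $x_1=(1,0)$, $x_2=(2,3)$ and $x_3=(1,0)$, so that $(y_{1,2},y_{2,2},y_{3,2})=(-1,-1,-3)$.
Modulo one,
\[ \xi_1(a)=\frac15+\frac17+\frac9{11}=\frac{62}{385},\qquad \xi_2(a)=-\frac15-\frac17-\frac{27}{11}=\frac{78}{385}. \]
Thus $D_r$ contains the point $(13+62/385,\ 6+78/385)/r$ for every $r\geq14$.

\section{Perturbed-lattice zonotopes}
\label{sec:zonotope}

The same formula applies to a classical problem in convex geometry.
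The zonotope $\sum_{j=1}^N[-z_j,z_j]\subset\mathbb{R}^{p+1}$ has support function $\sum_j|u\cdot z_j|$.
Its Hausdorff distance from the unit ball is therefore
\[ \varepsilon(z_1,\ldots,z_N)=\sup_{|u|=1}\left|\sum_{j=1}^N|u\cdot z_j|-1\right|. \]
Making this small amounts to embedding $\ell_2^{p+1}$ almost isometrically in $\ell_1^N$.
Bourgain, Lindenstrauss and Milman~\cite{BLM} proved that $\varepsilon\geq cN^{-1/2-3/(2p)}$.
Matching upper bounds were obtained by random sampling up to a logarithm~\cite{BL}, and then by partial colouring~\cite{Matousek96,Siegel}.
Here too we know of no earlier formula with the optimal exponent.

Let $\kappa_p$ be the volume of the unit ball in $\mathbb{R}^p$ and let $\rho(x)=(1+|x|^2)^{-(p+2)/2}$.
For $x\in\mathbb{R}^p$, let $\iota_i(x)\in\mathbb{R}^{p+1}$ be obtained by inserting a $1$ in position $i$.
Given $N$, take the largest $K\geq2$ with $2(p+1)R_K^p\leq N$, and put $R=R_K$.
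We use the vectors
\begin{equation}\label{eqn:z}
z=\kappa_p^{-1}2^{p-1}R^{-p}\rho(x)\,\iota_i(x),\qquad x=2y/R-\mathbf{1},
\end{equation}
where $i=1,\ldots,p+1$ and $y$ runs through $a+\xi(a)$ and $a+\mathbf{1}-\xi(a)$ for $a\in\mathcal{A}$.
The pairing of opposite points in a cell is the antithetic device of Haber~\cite{Haber}.
The list is completed to length $N$ with zero vectors, and if no such $K$ exists then all the vectors are zero.

\begin{theorem}\label{thm:zonotope}
For all $p\geq2$ and $N\geq3$, these vectors satisfy
\[ \varepsilon(z_1,\ldots,z_N)\leq N^{-1/2-3/(2p)}\exp\left\{C(\log N)^{1/2}\log\log N\right\}. \]
\end{theorem}

The results have three limitations.
First, they settle the exponent for explicit constructions, but the subpolynomial factor is larger than in the non-explicit bounds, and we make no claim for small $n$.
Second, the perturbation is not designed to keep the separation properties of the lattices in~\cite{He}.
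Third, the proof needs flat boundaries, so it does not cover balls or spherical caps.
An explicit design with the optimal exponent for those test sets would require a further idea.

\appendix

\section{Proofs}
\label{sec:proof}

\begin{proof}[Proof of Proposition~\ref{prp:factor}]
Let $\Pi(y)=\sum_{j=1}^pk_jy^{j+1}$.
By (\ref{eqn:xi}), $F_k(\theta)=\prod_{l=1}^Kf_l(R_{l-1}\theta)$, where
\[ f_l(\theta)=\sum_{x\in\{0,\ldots,2^l-1\}^p}e(\theta\cdot x)\prod_{i=2}^pe\left\{\frac{\Pi(x_i-lx_{i-1})}{q_{l,i}}\right\}. \]
Fix $l$ and write $q_i=q_{l,i}$ and $Q=q_2\cdots q_p$.
Let $g_l$ be the product of those $q_i$ that divide every coordinate of $k$.
The primes are distinct, so $g(k)=g_1\cdots g_K$.
It therefore suffices to show that
\begin{equation}\label{eqn:level}
|f_l(\theta)|\leq K^Cg_l^{1/2}\,2^{l(p-1)/2}\,\Delta_l(\theta\cdot v_l).
\end{equation}

Expand $e\{\Pi(y)/q_i\}=\sum_{m\bmod q_i}c_{i,m}e(my/q_i)$.
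If $q_i\nmid g_l$, then the degree of $\Pi(y)-my$ modulo $q_i$ lies between $2$ and $p+1<q_i$.
Lemma~\ref{lem:weil} then gives $|c_{i,m}|\leq pq_i^{-1/2}$.
If $q_i\mid g_l$, we use $|c_{i,m}|\leq1$.
Summing the geometric series in $x_1,\ldots,x_p$, we obtain
\[ |f_l(\theta)|\leq C\left(\frac{g_l}{Q}\right)^{1/2}\sum_{m_2,\ldots,m_p}\ \prod_{i=1}^p\Delta_l(\beta_i),\qquad \beta_i=\theta_i+\frac{m_i}{q_i}-\frac{l\,m_{i+1}}{q_{i+1}}, \]
where terms containing $m_1$ or $m_{p+1}$ are omitted.

The sum $\sum_il^{i-1}\beta_i$ telescopes to $\theta\cdot v_l$.
Hence, for each choice of $m_2,\ldots,m_p$, some $i$ satisfies $\|\beta_i\|\geq\|\theta\cdot v_l\|/(pK^{p-1})$.
It follows that
\[ \prod_{i=1}^p\Delta_l(\beta_i)\leq pK^{p-1}\Delta_l(\theta\cdot v_l)\sum_{i=1}^p\prod_{j\neq i}\Delta_l(\beta_j). \]
For fixed $i$, sum the last product over $m_{i+1},\ldots,m_p$ in this order, and then over $m_i,m_{i-1},\ldots,m_2$.
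At each stage the current variable occurs in exactly one remaining factor.
Its coefficient is $1$ or $-l$, which is invertible modulo the prime $q$ concerned because $q>2^l>l$.
Each stage therefore contributes at most
\[ \sup_\beta\sum_{m\bmod q}\Delta_l(\beta+m/q)\leq C(2^l+q\log q)\leq CKq. \]
Thus $|f_l(\theta)|\leq K^C(g_lQ)^{1/2}\Delta_l(\theta\cdot v_l)$.
Since $Q\leq(CK2^l)^{p-1}$, this proves (\ref{eqn:level}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:line}]
Let $s_l=u\cdot v_l$.
Any $p$ of the vectors $v_1,\ldots,v_K$ are the rows of a Vandermonde matrix $V$.
Its determinant is a nonzero integer and its cofactors are at most $K^C$, so $1=|u|\leq K^C|Vu|$.
Consequently there is a number $1\leq A\leq K^C$ such that $|s_l|\leq A$ for all $l$, and $|s_l|\geq1/A$ for all but at most $p-1$ exceptional values of $l$.

Let $\mathcal{I}_l$ be the partition of $[0,1)$ into intervals of length $1/R_l$; these partitions are nested.
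Put $w_l(\tau)=\Delta_l\{R_{l-1}(\theta+\tau u)\cdot v_l\}$.
Let $w_l^*(\tau)$ be the supremum of $w_l$ on the interval of $\mathcal{I}_l$ that contains $\tau$.
On that interval the argument of $\Delta_l$ varies by at most $A2^{-l}$.
The function $1/\Delta_l$ is $1$-Lipschitz and at least $2^{-l}$, so $w_l^*\leq(1+A)w_l$.

On an interval of $\mathcal{I}_{l-1}$, the argument of $\Delta_l$ moves at constant speed through an interval of length $|s_l|$.
If $l$ is not exceptional, the mean of $w_l^*$ there is at most
\[ (1+A)(1+|s_l|^{-1})\int_0^1\Delta_l(t)\,dt\leq CK(1+A)^2\leq K^C. \]
If $l$ is exceptional, the mean is at most $2^K$.
The functions $w_1^*,\ldots,w_{l-1}^*$ are constant on each interval of $\mathcal{I}_{l-1}$.
We may therefore remove the factors in the order $l=K,K-1,\ldots,1$, and we find
\[ \int_0^1W(\theta+\tau u)\,d\tau\leq\int_0^1\prod_{l=1}^Kw_l^*(\tau)\,d\tau\leq K^{CK}2^{K(p-1)}\lessapprox1. \qedhere \]
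\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:fourier}]
In this proof $k$ ranges over $(\mathbb{Z}/T\mathbb{Z})^p$, on which $F_k$ and $g(k)$ are well defined.
For a function $\psi$ on $G$, let $\psi_k=T^{-p}\sum_{w\in G}\psi(w)e(-k\cdot w)$.
Fourier inversion on $G$ gives
\[ \sum_{a\in\mathcal{A}}e(\theta\cdot a)\left[\psi\{\xi(a)\}-\psi_0\right]=\sum_{k\neq0}\psi_kF_k(\theta). \]
The left side is $\hat\mu(\theta)$ when $\psi(w)=e(\theta\cdot w)$.
It is $\hat\mu^*(\theta)$ when
\[ \psi(w)=\tfrac12\left[e(\theta\cdot w)+e\{\theta\cdot(\mathbf{1}-w)\}\right]=e(\theta\cdot\mathbf{1}/2)\cos\{2\pi\theta\cdot(w-\mathbf{1}/2)\}. \]

Let $\omega(t)=\{1+\dist(t,T\mathbb{Z})\}^{-1}$ and $\Omega(\theta)=\prod_j\omega(\theta_j)$.
The value of $\Omega$ changes by a factor of at most $2^p$ when its argument moves by at most one.
Summing geometric series gives $|\psi_k|\leq C\{\Omega(\theta-k)+\Omega(\theta+k)\}$ for both choices of $\psi$.

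Now suppose that $|\theta|\leq1$.
Subtracting a constant from $\psi$ does not change $\psi_k$ for $k\neq0$.
After a suitable subtraction, $\psi$ and its derivatives of order at most $p$ are $O(|\theta|)$ on $[0,1]^p$ for the first choice, and $O(|\theta|^2)$ for the second.
Summation by parts in each coordinate then bounds $|\psi_k|$ by $C|\theta|\Omega(k)$ and $C|\theta|^2\Omega(k)$, respectively.

By these bounds, Proposition~\ref{prp:factor} and the symmetry $g(-k)=g(k)$, the integrand in the statement is
\[ \lessapprox R^{(p-1)/2}W(\theta)h(\theta),\qquad h(\theta)=\sum_{k\neq0}g(k)^{1/2}\,\Omega(\theta-k). \]
Cover the range of integration by consecutive unit segments.
On each of them $h$ varies by a factor of at most $2^p$, and Proposition~\ref{prp:line} applies.
It remains to prove, for all $X\geq1$, that
\begin{equation}\label{eqn:h}
\int_{\theta\in\ell,\ |\theta|\leq X}h(\theta)\lessapprox X.
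\end{equation}

We have $h\leq\sum_{m\mid M}m^{1/2}h_m$, where $h_m(\theta)$ is the sum of $\Omega(\theta-k)$ over the nonzero $k$ whose coordinates are all divisible by $m$.
The function
\[ \sigma_m(t)=\sum_{b\in m\mathbb{Z}/T\mathbb{Z}}\omega(t-b) \]
has period $m$, is at most $C\log T$, and has mean at most $Cm^{-1}\log T$.

Suppose first that $X<m/4$.
Each $k$ in the sum has a nonzero coordinate, and that coordinate has size at least $m$.
For $|t|\leq X$, the terms of $\sigma_m(t)$ with $b\neq0$ add up to at most $Cm^{-1}\log T$.
Hence $h_m(\theta)\leq Cm^{-1}(\log T)^p$ whenever $|\theta|\leq X$.

Suppose next that $X\geq m/4$.
Choose $j$ such that the unit direction vector of $\ell$ has $j$th coordinate of size at least $p^{-1/2}$.
Then $h_m(\theta)\leq C(\log T)^{p-1}\sigma_m(\theta_j)$, and $\theta_j$ passes through $O(X/m)$ periods of $\sigma_m$.

In both cases the integral of $h_m$ is at most $CXm^{-1}(\log T)^p$.
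The left side of (\ref{eqn:h}) is therefore at most
\[ CX(\log T)^p\sum_{m\mid M}m^{-1/2}\leq CX(\log T)^p\,2^{K(p-1)}\lessapprox X. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first treat $D_r$.
Let $K\geq2$ be least with $R=R_K\geq r$, so that $R\leq2^{K+1}r$.
Let $P$ be the intersection of $[0,r)^p$ with $s$ half-spaces.
We show that
\begin{equation}\label{eqn:goal}
|\nu(P)-\vol(P)|\lessapprox s^pR^{(p-1)/2}.
\end{equation}

Apart from boundary points, $P$ is defined by $s'=s+2p$ inequalities $u_j\cdot x\leq b_j$ with $|u_j|=1$, including those of the cube.
Let $P_t$ be the polytope defined by $u_j\cdot x\leq b_j+t$.
Fix a smooth probability density $\phi$ supported in the open unit ball, and let $\phi_T(x)=T^p\phi(Tx)$.
Then
\[ 1_{P_{-2/T}}\leq1_{P_{-1/T}}*\phi_T\leq1_P\leq1_{P_{1/T}}*\phi_T\leq1_{P_{2/T}}. \]
Only the grid cubes within distance $C/T$ of one of the $s'$ hyperplanes can contribute to $\lambda(P_{\pm2/T})-\vol(P)$.
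This difference is thus at most $CsR^{p-1}/T\leq Cs$ in absolute value.
It suffices to bound $|\int1_Q*\phi_T\,d\mu|$ for $Q=P_{\pm1/T}$, and we may assume that $Q$ has positive volume.
By Fourier inversion, this quantity is at most
\begin{equation}\label{eqn:pair}
C\int_{\mathbb{R}^p}|\hat1_Q(\theta)|\,|\hat\mu(\theta)|\,(1+|\theta|/T)^{-p}\,d\theta.
\end{equation}

Let $E$ be a polytope of dimension $m\geq1$, regarded as a subset of $\mathbb{R}^m$.
The divergence theorem gives
\begin{equation}\label{eqn:div}
|\hat1_E(\zeta)|\leq|\zeta|^{-1}\sum_F|\hat1_F(\zeta_F)|,
\end{equation}
where $F$ runs through the facets of $E$, the transform $\hat1_F$ is taken in dimension $m-1$, and $\zeta_F$ is the component of $\zeta$ parallel to $F$.
Put
\[ I(E)=\int_{\mathbb{R}^m}|\hat1_E(\zeta)|(1+|\zeta|/T)^{-m}\,d\zeta, \]
and let $I(E)=1$ when $E$ is a point.

We claim that $I(E)\leq(Cs'\log T)^m$ for every $m$-dimensional face $E$ of $Q$.
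Such a face has diameter at most $CR$ and at most $s'$ facets.
The region $|\zeta|\leq1/R$ contributes at most $C$ to $I(E)$.
On the remaining region apply (\ref{eqn:div}), and for each $F$ integrate first over the coordinate $\tau$ normal to $F$.
Since
\[ \int_{\mathbb{R}}\frac{d\tau}{\max(|\tau|,1/R)\,(1+|\tau|/T)}\leq C\log T, \]
we get $I(E)\leq C+C\log T\sum_FI(F)$.
The claim follows by induction on $m$.

Apply the same argument to (\ref{eqn:pair}), integrating first along the lines normal to each facet $F$ of $Q$.
This bounds (\ref{eqn:pair}) by
\[ C\sum_FI(F)\cdot\sup_\ell\int_\ell\frac{|\hat\mu(\theta)|}{|\theta|\,(1+|\theta|/T)}. \]
Split each line into the part with $|\theta|\leq1$ and the parts with $2^{j-1}<|\theta|\leq2^j$, $j\geq1$.
By Proposition~\ref{prp:fourier}, the supremum is
\[ \lessapprox R^{(p-1)/2}\sum_{j\geq0}(1+2^j/T)^{-1}\lessapprox R^{(p-1)/2}. \]
Also $\sum_FI(F)\leq s'(Cs'\log T)^{p-1}\lessapprox s^p$.
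This proves (\ref{eqn:goal}).

Finally, consider general $n$.
Each stage of Step~4 reduces the remainder $n'$ to at most $p(n')^{1-1/p}$, so the number of summands is at most $C\log n$.
For every summand, $r\leq n^{1/p}$ and $K\leq C(\log n)^{1/2}$.
Rescale (\ref{eqn:goal}) to the unit cube and add the counting errors of the designs $D_{r_j}$.
The total is at most
\[ s^p\,n^{(p-1)/(2p)}\exp\{C(\log n)^{1/2}\log\log n\}, \]
and division by $n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{crl:proj}]
The condition $Ax\in J$ consists of at most $2p$ linear inequalities.
Apply Theorem~\ref{thm:main} with $s=2p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zonotope}]
We may assume that $K$ exists, since otherwise $N$ is bounded and $\varepsilon=1$.
Let $u\in\mathbb{R}^{p+1}$ be a unit vector.
The integral of $|u\cdot v|$ over $v$ in the unit sphere is $2\kappa_p$.
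Project the sphere centrally onto the faces of the cube $[-1,1]^{p+1}$, with Jacobian $(1+|x|^2)^{-(p+1)/2}$, and pair opposite faces.
This gives
\[ \kappa_p=\sum_{i=1}^{p+1}\int_{[-1,1]^p}\rho(x)\,|u\cdot\iota_i(x)|\,dx. \]
Let $f_i(y)$ be the $i$th integrand evaluated at $x=2y/R-\mathbf{1}$.
By (\ref{eqn:z}),
\begin{equation}\label{eqn:zerr}
\sum_{j=1}^N|u\cdot z_j|-1=\kappa_p^{-1}(2/R)^p\sum_{i=1}^{p+1}\left(\int f_i\,d\nu^*-\int_{[0,R]^p}f_i\,dy\right).
\end{equation}
Each $f_i$ has Lipschitz constant at most $C/R$.
Its integrals against $\lambda^*$ and Lebesgue measure therefore differ by at most $CR^{p-1}/T\leq C/R$.
It remains to bound $\int f_i\,d\mu^*$.

On $[0,R]^p$ we can write
\[ f_i(y)=\chi(y/R)\,\psi(u'\cdot y/R),\qquad \psi(t)=|\alpha t+\beta|\,\chi_0(t). \]
Here $u'\in\mathbb{R}^p$ is a unit vector and $|\alpha|,|\beta|\leq C$.
The functions $\chi$ and $\chi_0$ are fixed, smooth and compactly supported, with $\chi(y)=\rho(2y-\mathbf{1})$ on $[0,1]^p$ and $\chi_0=1$ on $[-p^{1/2},p^{1/2}]$.
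The derivative of $\psi$ has total variation at most $C$, so $|\hat\psi(t)|\leq C(1+|t|)^{-2}$.
Fourier inversion gives
\[ \left|\int f_i\,d\mu^*\right|\leq C\int_{\mathbb{R}^p}|\hat\chi(\zeta)|\int_{\mathbb{R}}\frac{|\hat\mu^*\{(\zeta+tu')/R\}|}{(1+|t|)^2}\,dt\,d\zeta. \]
For fixed $\zeta$, the point $\theta=(\zeta+tu')/R$ runs along a line $\ell$ at speed $1/R$, and $R|\theta|\leq(1+|\zeta|)(1+|t|)$.
The inner integral is thus at most
\[ \frac{(1+|\zeta|)^2}{R}\int_\ell\frac{|\hat\mu^*(\theta)|}{|\theta|^2}\lessapprox(1+|\zeta|)^2R^{(p-3)/2}, \]
by Proposition~\ref{prp:fourier} and a dyadic decomposition of $\ell$.
Since $\hat\chi$ decays rapidly, $|\int f_i\,d\mu^*|\lessapprox R^{(p-3)/2}$.

Substituting in (\ref{eqn:zerr}) gives $\varepsilon\lessapprox R^{-(p+3)/2}$.
The maximality of $K$ gives $N<2(p+1)(2^{K+1}R)^p$, and $K\leq C(\log N)^{1/2}$.
The stated bound follows.
\end{proof}

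\end{document}
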